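\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Exact Tails and Complex Exponents in Random Collision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The high-velocity tail of the self-similar state of the collision process $v_1=pu_1+qu_2$ is analyzed in the parameter region where it is not algebraic. In the interior of this region, the density is obtained up to a factor $1+o(1)$. It is governed by all roots of $p^\omega+q^\omega=1$ with nonnegative real part, and not only by the real root. The complex roots are proved to contribute for generic parameters and for all $p=q$, so the tail is then not a pure stretched exponential. On the edge $p=1$, the decay rate grows with the iterated logarithm of the velocity. A necessary and sufficient condition on the initial state is found for self-similarity to hold, on the logarithmic scale, at all large velocities simultaneously.
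\end{abstract}

\maketitle

A gas whose collisions do not conserve energy is most easily told apart from an equilibrium gas by its fastest particles. Maxwell models, in which the collision rate is independent of velocity, allow this population to be studied analytically. For the general linear collision rule in one dimension, ben-Avraham, Ben-Naim, Lindenberg and Rosas \cite{bblr} predicted self-similar velocity distributions $\Phi(w)$ with two kinds of tails. In a region $S$ of the parameter plane they argued for a stretched exponential $\exp(-w^\gamma)$, and outside $S$ for a power law.

Convergence to self-similarity has since been proved \cite{pt,bcg,bl}, including the regime of extremum selection \cite{bbm,bkm}, and precise power laws are available from the theory of multiplicative cascades \cite{gui,liu00}. Less is known inside $S$. The closest earlier work is that of Liu \cite{liu96} on cascades with bounded weights. It identifies the exponent $\gamma$ and gives stretched exponential bounds on the tail probability, but not, to our knowledge, matching constants. Sharper results exist for different equations: Galton--Watson limits, where periodic modulations go back to Harris \cite{har,bb,fw}, the elephant random walk \cite{glrs}, and inhomogeneous equations with Poissonian tails \cite{ad}. Here we obtain an asymptotic equivalent of the density $\Phi$ itself, show that it oscillates, and follow the tail at finite times.

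A particle of velocity $u_1$ collides at unit rate with a random partner of velocity $u_2$ and leaves with velocity $pu_1+qu_2$. The characteristic function of its velocity $V_t$ solves
\begin{equation}
\partial_tF(k,t)+F(k,t)=F(pk,t)F(qk,t). \label{kin}
\end{equation}
In type-I scaling, $\E V_0=1$ and we set $j=1$. In type-II scaling, $\E V_0=0$, $\E V_0^2=1$ and we set $j=2$. We work in the region
\begin{equation}
0<q\le p\le1,\qquad q<1,\qquad c:=\frac{p^j+q^j-1}{j}>0 . \label{S}
\end{equation}
Up to exchanging $p$ and $q$, this is $S$ without the conservative boundary $c=0$ and the corner $p=q=1$, where explicit solutions are known \cite{bblr}.

We use one result about Eq.~(\ref{kin}), due to Bassetti and Ladelli (Proposition 2.1 and Theorem 2.2 of \cite{bl}). Its hypothesis is that $(p^\nu+q^\nu-1)/\nu<c$ for some $\nu>j$, and in (\ref{S}) this holds for every $\nu>j$. Then $e^{-ct}V_t$ converges in law to a variable $W$ with finite moments of all orders, and
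\begin{equation}
W\overset{d}{=}U^c(pW_1+qW_2), \label{fp}
\end{equation}
where $U$ is uniform on $(0,1)$, $W_1,W_2$ are copies of $W$, and the three are independent. In type I, $W$ is the unique nonnegative solution with mean one. In type II, $W$ is a standard Gaussian times the square root of an independent type-I variable with parameters $(p^2,q^2)$. We write $\Phi$ for the density of $W$, and put $M(s)=\E e^{sW}$ and $K=\ln M$.

Below, $f\sim g$ means $f/g\to1$, and $f\asymp g$ means that $f/g$ eventually lies between positive constants. For $p<1$ let
\[
D(\omega)=p^\omega+q^\omega-1 .
\]
A \emph{root} is a complex zero of $D$. The real root is $\mu>j$, and $\gamma=\mu/(\mu-1)$ is the exponent of \cite{bblr}. The following four statements hold for both types of scaling.

\medskip
\noindent{\it Theorem 1 (the tail).} Let $p<1$. There are amplitudes $C_\omega$, indexed by the roots with $\re\omega\ge0$ and decaying faster than any power of $|\omega|$, with the following properties. One has $C_\mu>0$, and the real function
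\begin{equation}
H(s)=\sum_{\re\omega\ge0}C_\omega s^\omega \label{H}
\end{equation}
satisfies $H''(s)\asymp s^{\mu-2}$. For large $w$, let $s$ be the large solution of $H'(s)=w$ and put $I(w)=sw-H(s)$. Then, as $w\to\infty$,
\begin{equation}
\Phi(w)\sim\frac{c\,s\,w}{(pq)^\mu\sqrt{2\pi H''(s)}}\;e^{-I(w)} . \label{main}
\end{equation}
If $\ln p/\ln q$ is irrational, then $I(w)\sim Bw^\gamma$ with $B=\gamma^{-1}(\mu C_\mu)^{1-\gamma}$, and
\begin{equation}
\Phi(w)\sim\frac{c\,(\gamma B)^{3/2}}{(pq)^\mu}\sqrt{\frac{\gamma-1}{2\pi}}\;w^{3\gamma/2-1}e^{-I(w)} . \label{irr}
\end{equation}
If $p=r^m$ and $q=r^n$ with coprime positive integers $m,n$, then $I(w)\sim B(\ln w)\,w^\gamma$, where $B$ is positive, continuous and has period $(\mu-1)|\ln r|$.

\medskip
\noindent{\it Theorem 2 (oscillations).} On each curve $\ln p/\ln q=\mathrm{const}$ in (\ref{S}) with $p<1$, all but countably many points have $C_\omega\neq0$ for \emph{every} root with $\re\omega>0$. At such a point, $B$ is nonconstant if $\ln p/\ln q$ is rational. If the ratio is irrational, $\ln\Phi(w)+Bw^\gamma$ is not $O(w^{\gamma-\epsilon})$ for any $\epsilon>0$. For $p=q$, the function $B$ is nonconstant without exception.

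\medskip
\noindent{\it Theorem 3 (finite times).} Let $p<1$. The limit
\begin{equation}
\frac{\ln\Prob(V_t>we^{ct})}{\ln\Phi(w)}\to1\qquad\text{as }\min(t,w)\to\infty \label{unif}
\end{equation}
holds if and only if $\Prob(V_0>v)\le\exp(-\delta v^\gamma)$ for some $\delta>0$ and all large $v$.

\medskip
\noindent{\it Theorem 4 (the edge).} Let $p=1$ and let $s(w)$ solve $K'(s)=w$. Then
\begin{equation}
-\ln\Phi(w)\sim w\,s(w)\asymp w\,q^{-\ln^*w}, \label{edge}
\end{equation}
where $\ln^*w$ is the number of logarithms needed to bring $w$ to a value at most one.
\medskip

The proofs rest on a delay equation for the logarithmic derivative of $M$. Its stability under complex perturbations gives both the smoothness needed for Theorem 1 and the analytic dependence on parameters needed for Theorem 2. The diagonal $p=q$ and the edge $p=1$ are treated among the special cases at the end.

\medskip
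\noindent{\it The generating function.} In type I, Eq.~(\ref{fp}) gives $\Prob(W=0)=\Prob(W=0)^2$, so $W>0$ almost surely. In both types, therefore, $W'=pW_1+qW_2$ has no atom at zero, and $W$ has a density. For $w>0$ it is $\Phi(w)=c^{-1}w^{1/c-1}\E[(W')^{-1/c};W'>w]$. Hence $\Phi$ is continuous there, and
\begin{equation}
w^{1-1/c}\,\Phi(w)\ \text{ is nonincreasing.} \label{mono}
\end{equation}

In type I, the numbers $m_n=\E W^n/n!$ obey
\begin{equation}
(1+cn-p^n-q^n)\,m_n=\sum_{l=1}^{n-1}p^lq^{n-l}m_lm_{n-l},\qquad m_0=m_1=1 . \label{mom}
\end{equation}
The bracket is at least $c(n-1)$, so $m_n\le c^{1-n}$ for $n\geq1$. Thus $M$ is analytic near zero, where
\begin{equation}
M(s)=\int_0^1M(u^cps)M(u^cqs)\,du,\qquad csM'(s)+M(s)=M(ps)M(qs). \label{M}
\end{equation}
For $p<1$ the first identity enlarges the radius of convergence by a factor $1/p$. For $p=1$ the second, read as a linear equation for $M(s)$, enlarges it by $1/q$. So $M$ is entire.

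For complex $(p,q)$ close to a real point with $p<1$, the bracket in (\ref{mom}) still exceeds a fixed multiple of $n-1$ in modulus, and $\re c>0$. The same argument then defines $M$ as a jointly holomorphic function of $(s,p,q)$. These facts pass to type II through
\begin{equation}
M_{\rm II}(s;p,q)=M_{\rm I}(s^2/2;p^2,q^2). \label{types}
\end{equation}

\medskip
\noindent{\it A delay equation.} Assume $p<1$ until the edge is discussed. Put $a=-\ln p$ and $b=-\ln q$, so $0<a\le b$. For a function of $x=\ln s$, write $f_a(x)=f(x-a)$, $f_b(x)=f(x-b)$ and $Lf=f_a+f_b-f$. Note that $Le^{\omega x}=D(\omega)e^{\omega x}$. Let
\[
k(x)=K(e^x),\qquad Z=1+ck',\qquad Q=Z_a+Z_b-1,\qquad z=e^{-\mu x}Z .
\]
Equation (\ref{M}) and its derivative become
\begin{equation}
Lk=\ln Z,\qquad cZ'=Z(Q-Z). \label{delay}
\end{equation}

Since $K$ is convex and increasing for $s>0$, $Z$ increases to infinity. Thus $Z\le Q\le Z_a+Z_b$, and induction in steps of length $a$ gives $Z=O(e^{\mu x})$. For a lower bound, take $\underline Z=\epsilon e^{\mu x}+1+c\mu$. It satisfies $c\underline Z'<c\mu\underline Z=\underline Z(L\underline Z-1)$. For small $\epsilon$, it lies below $Z$ on some interval of length $b$. At a first later contact, Eq.~(\ref{delay}) would give $Z'>\underline Z'$, which is impossible. Hence $z(x)$ stays in a compact interval $J\subset(0,\infty)$ for $x\ge0$.

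Next consider $\rho=Q/Z-1=cZ'/Z^2$, which lies in $[0,1]$. Differentiation gives
\begin{equation}
c\rho'=Q(R-\rho),\qquad R=\frac{Z_a^2\rho_a+Z_b^2\rho_b}{QZ}=(1+\rho)\,\frac{Z_a^2\rho_a+Z_b^2\rho_b}{Q^2}. \label{rho}
\end{equation}
We claim that $\rho\to0$. Let $\bar\rho=\limsup\rho$ and choose $x_n\to\infty$ with $\rho(x_n)\to\bar\rho$. Since $Z_a^2+Z_b^2\le Z(Q+1)$, we have $\limsup R\le\bar\rho$. Fix $T>0$, put $y_n=x_n-T/Z(x_n)$, and let $r_n$ be the maximum of $R$ and $\rho$ on $[y_n,x_n]$. Then $r_n\to\bar\rho$. On this interval, $Q\le2Z(x_n)$ and $c(r_n-\rho)'\ge-Q(r_n-\rho)$. Integrating backward,
\[
0\le r_n-\rho\le e^{2T/c}\,[r_n-\rho(x_n)]\to0 .
\]
As $(1/Z)'=-\rho/c$, it follows that $Z(x_n)/Z(y_n)\to1+T\bar\rho/c$. This limit is at most $\max J/\min J$ for every $T$, so $\bar\rho=0$.

\medskip
\noindent{\it Complex perturbations.} Replace $(p,q)$ by $(p^\tau,q^\tau)$, with $\tau$ complex and near one. Evaluate $Z=1+c(\tau)sM'(s)/M(s)$ at $s=e^{\tau(x+i\theta)}$, with $x,\theta$ real. The delays in $x$ remain the real numbers $a,b$. The second equation in (\ref{delay}), and Eq.~(\ref{rho}), hold with $c$ replaced by $\kappa=c(\tau)/\tau$. The symbols $p,q,\mu,J$ keep their unperturbed values.

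We show that for all $(\tau,\theta)$ in a neighborhood of $(1,0)$,
\begin{equation}
M(s)\ne0\ \text{ and }\ z(x)\ \text{stays in a fixed compact subset of }\{\re z>0\}\qquad(x\ge0). \label{stab}
\end{equation}
On bounded intervals of $x$ this follows from continuity, so only large $x$ matter.

If $Z_a/Z_b$ ranges over a compact subset of $(0,\infty)$, then $(Z_a^2+Z_b^2)/(Z_a+Z_b)^2$ stays below a constant less than one. Hence there are $\eta>0$ and $0<d<\min J$ such that
\begin{equation}
|R|\le(1-3\eta)\max(|\rho_a|,|\rho_b|),\qquad \re(Q/\kappa)\ge(1-\eta)|Q/\kappa|, \label{contr}
\end{equation}
and $|Q/\kappa|\asymp e^{\mu x}$, whenever $x$ is large, $|\kappa-c|\le d$, $|\rho|\le d$, and $z_a,z_b$ are within $d$ of $J$.

Choose $0<\beta<\mu$ with $(1-3\eta)e^{\beta b}\le1-2\eta$, and let $0<\delta<d$ be small. Take $x_0$ large, so that $e^{-\mu x_0}<\delta$ and the unperturbed $\rho$ is below $\delta$ on $[x_0-b,x_0]$. Then take the perturbation so small that $|\rho|<\delta$ and $\operatorname{dist}(z,J)<\delta$ on that interval. We check that neither of the inequalities
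\[
|\rho(x)|<\delta e^{-\beta(x-x_0)},\qquad \operatorname{dist}(z(x),J)<d
\]
can fail for a first time at some $x>x_0$.

If the first becomes an equality, Eqs.~(\ref{rho}) and (\ref{contr}) give $|\rho|'\le-\eta|Q/\kappa|\,|\rho|<-\beta|\rho|$, a contradiction. For the second, note that
\[
z=\frac{p^\mu z_a+q^\mu z_b-e^{-\mu x}}{1+\rho}
\]
differs from a convex combination of $z_a$ and $z_b$ by at most $C\delta e^{-\beta(x-x_0)}$, with $C$ independent of $\delta$. The distance to $J$ is a convex function. Induction in steps of length $a$ therefore bounds it by $\delta+C\delta/(1-e^{-\beta a})$, which is less than $d$ for small $\delta$. Finally, a zero of $M$ would be a pole of $Z$, which these bounds exclude. This proves (\ref{stab}).

Now set $\tau=1$ and apply Cauchy's estimates. All derivatives of $z$ and $\ln z$ are bounded for $x\ge0$. Moreover, $K^{(n)}(s)=O(|s|^{\mu-n})$ for large $s$ in a sector around the positive axis.

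\medskip
\noindent{\it Expansion over the roots.} Sums over the zeros of $D$ are familiar from linear problems, namely digital trees and fractal strings \cite{frv,lvf}. We begin with a linear statement of that kind.

All roots have $\re\omega\le\mu$. The identity $D'=-b(1+D)+(b-a)p^\omega$ shows that, for a small $\eta>0$, we have $|D'|\ge a/2$ whenever $\re\omega\ge-4\eta$ and $|D|\le\eta$. Also $D''$ is bounded in this half-plane. By Rouch\'e's theorem, the roots in $\re\omega\ge-3\eta$ are simple and uniformly separated, and $|D|$ is bounded below there outside disks of any fixed radius around the roots.

Let $0\le\sigma<\mu$. Suppose that $f$ is smooth and $e^{-\sigma x}(Lf)^{(n)}$ is integrable on $(0,\infty)$ for every $n\ge0$. Then
\begin{equation}
f(x)=\sum_{\re\omega\ge\sigma}f_\omega e^{\omega x}+o(e^{\sigma x}). \label{lin}
\end{equation}
The coefficients decay faster than any power of $|\omega|$, and the expansion can be differentiated any number of times.

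To prove this, multiply $f$ by a smooth cutoff so that it vanishes for $x\le0$. Put $h=Lf$ and $\tilde h=(1+\partial_x)^2h$. The recursion $f=f_a+f_b-h$ shows that $f$ grows at most exponentially. Laplace transformation then gives $f(x)=\int_0^xG(x-y)\tilde h(y)\,dy$, where
\[
G(x)=\frac1{2\pi i}\int_{\re\omega=\mu+1}\frac{e^{\omega x}\,d\omega}{(1+\omega)^2D(\omega)}
=\sum_\omega\frac{e^{\omega x}}{(1+\omega)^2D'(\omega)}+O(e^{-\eta x}).
\]
Here the contour was moved to $\re\omega=-2\eta$, with small detours around roots. The sum runs over the roots crossed, and its coefficients are absolutely summable.

For $\re\omega<\sigma$, the quantity $e^{-\sigma x}\int_0^xe^{\omega(x-y)}\tilde h(y)\,dy$ tends to zero and is bounded by $\int e^{-\sigma y}|\tilde h|\,dy$. The remainder of $G$ is handled in the same way. For $\re\omega\ge\sigma$, the same holds with $\int_0^x$ replaced by $\int_x^\infty$. Dominated convergence gives (\ref{lin}) with $f_\omega=\int_0^\infty e^{-\omega y}h\,dy/D'(\omega)$. Integration by parts gives the decay, and applying the result to $f^{(n)}$ gives the differentiated expansions. For $\re\omega>\sigma$, the coefficient $f_\omega$ is the residue at $\omega$ of the continued Laplace transform of $f$.

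For roots with $\re\omega>0$, define $C_\omega$ as the residue of the continuation of $\int_0^\infty e^{-\omega x}k\,dx$. By (\ref{delay}),
\begin{equation}
D'(\omega)\,C_\omega=\int_0^\infty e^{-\omega x}\ln Z\,dx-\Big(p^\omega\!\int_{-a}^0+\,q^\omega\!\int_{-b}^0\Big)e^{-\omega x}k\,dx . \label{amp}
\end{equation}
Equation (\ref{lin}) applies to $k$ for each $\sigma>0$. An equivalent of the density requires $\sigma=0$, and there $Lk=\ln Z$ is not integrable. We overcome this by taking differences.

Using $\sigma=\mu/2$, we have, together with all derivatives,
\begin{equation}
z(x)=c\sum_{\re\omega\ge\mu/2}\omega C_\omega e^{(\omega-\mu)x}+O(e^{-\mu x/2}). \label{z}
\end{equation}
The long-run average of $z$ is $c\mu C_\mu$, so $C_\mu>0$. For a root in this sum, put $\xi=\mu-\re\omega$. Since $p^\mu p^{\omega-\mu}+q^\mu q^{\omega-\mu}=1$,
\[
p^\mu|p^{\omega-\mu}-1|^2+q^\mu|q^{\omega-\mu}-1|^2=D(\mu-2\xi)=O(\xi).
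\]
Each of the differences $f\mapsto f-f_a$ and $f\mapsto f-f_b$ therefore multiplies the corresponding term of (\ref{z}) by $O(\sqrt\xi)$. On $(0,\infty)$ we have $\|\sqrt\xi e^{-\xi x}\|_2\le1$ and $\|\xi e^{-\xi x}\|_1\le1$. Thus the first differences of every $z^{(n)}$ are in $L^2$, and the second differences are in $L^1$.

The same is true of $(\ln z)^{(n)}$, which is a smooth function of the bounded vector $(z,\dots,z^{(n)})$. Indeed, by Taylor's formula, a second difference of such a function is bounded by a multiple of the second difference of the vector plus squares of its shifted first differences.

Let $\Delta=1-L$, the sum of the two difference operators, and take $f=k-(1+\Delta)\ln Z$. Then
\[
Lf=\ln Z-(1-\Delta^2)\ln Z=\Delta^2\ln z ,
\]
so (\ref{lin}) applies to $f$ with $\sigma=0$. Since $k-f=O(x)$, we have $f_\omega=C_\omega$ for $\re\omega>0$. For purely imaginary roots, if there are any, define $C_\omega=f_\omega$. The function $\Delta\ln z$ is in $L^2$ and has a bounded derivative, so it tends to zero. Hence $\Delta\ln Z\to\mu(a+b)$, and $k=H(e^x)+\ln Z+\mu(a+b)+o(1)$. All derivatives of $k-H(e^x)$ of positive order are bounded. In the variable $s$, this reads
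\begin{equation}
M(s)\sim\frac{c\,sH'(s)}{(pq)^\mu}\,e^{H(s)},\qquad K'-H'=O(s^{-1}),\qquad K''-H''=O(s^{-2}). \label{Mas}
\end{equation}

\medskip
\noindent{\it The saddle point.} Let $\Prob_s$ be the law tilted by $e^{sW}/M(s)$, with $W$ represented as in (\ref{fp}). Given $U$, the variables $W_1,W_2$ remain independent, with tilts $psU^c$ and $qsU^c$. Both tilts lie in $N_s=[qs/2,ps]$ unless $U^c\le1/2$. This event has probability
\[
\epsilon(s)=2^{-1/c}M(s/2)/M(s)\le M(s)^{-1/2},
\]
which decays faster than any power of $s$.

Let $\Sigma(s)=s^2K''(s)>0$ be the variance of $sW$ under $\Prob_s$. Conditioning on $U$ gives $\Sigma(s)\ge2[1-\epsilon(s)]\min_{N_s}\Sigma$, so $\Sigma\to\infty$. In the variable $x$, we have $\Sigma=k''-k'$, and $L\Sigma=(\ln Z)''-(\ln Z)'$ is bounded by a constant $C$. Thus $\Sigma-C$ is eventually positive and at least $(\Sigma-C)_a+(\Sigma-C)_b$. Induction gives a lower bound of order $e^{\mu x}$. With the upper bound found earlier,
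\begin{equation}
\Sigma(s)\asymp s^\mu,\qquad H''(s)\sim K''(s)\asymp s^{\mu-2}. \label{var}
\end{equation}

Put $w=H'(s)$ and $X=s(W-w)$. By (\ref{Mas}), $\E_sX=O(1)$. The bound on $K'''$ in a sector gives, for $|y|\le y_0$ with $y_0$ small,
\begin{equation}
\E_se^{iyX}=\exp\big[iy\,\E_sX-\tfrac12\Sigma y^2+O(\Sigma|y|^3)\big]. \label{gauss}
\end{equation}

For fixed $y_1>y_0$, let $\phi(s)$ be the maximum of $|\E_se^{iysW}|$ over $y_0\le|y|\le y_1$. It is continuous, and less than one because $W$ has a density. Conditioning on $U$,
\[
\phi(s)\le\epsilon(s)+[1-\epsilon(s)]\max_{N_s}\phi^2 .
\]
Once $\epsilon(s)\le1/3$, any bound $\phi\le\bar\phi$ with $1/2\le\bar\phi<1$ propagates to larger $s$. So $\limsup\phi<1$, and the recursion forces $\phi\to0$. For any $n$ and large $s$, it then gives $s^n\phi(s)\le1+\frac12\max_{u\in N_s}u^n\phi(u)$. Hence $\phi(s)=O(s^{-n})$.

We finish as in Stone's local limit theorem \cite{stone}. Let $\psi$ be continuous and integrable, with a compactly supported Fourier transform. Fourier inversion, Eq.~(\ref{gauss}) and the bound on $\phi$ give $\sqrt{2\pi\Sigma}\,\E_s\psi(X)\to\int\psi$. The indicator of a bounded interval can be enclosed between two such functions with arbitrarily close integrals. Therefore $\sqrt{2\pi\Sigma}\,\Prob_s(0<\pm X<\delta)\to\delta$ for every $\delta>0$.

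The density of $X$ under $\Prob_s$ is $\pi_s(y)=e^{sw+y}\Phi(w+y/s)/[sM(s)]$. By (\ref{mono}), uniformly for $0\le y\le\delta$,
\[
[e^{-\delta}-o(1)]\,\pi_s(y)\le\pi_s(0)\le[e^{\delta}+o(1)]\,\pi_s(-y).
\]
Integrating over $y$, then letting $s\to\infty$ and $\delta\to0$, gives $\sqrt{2\pi\Sigma}\,\pi_s(0)\to1$. In other words, $\Phi(w)\sim M(s)e^{-sw}/\sqrt{2\pi K''(s)}$. With (\ref{Mas}) this is (\ref{main}).

Let $H_0$ be the part of (\ref{H}) with $\re\omega=\mu$. Dominated convergence gives $(H-H_0)^{(n)}=o(s^{\mu-n})$, so $I$ is asymptotic to the Legendre transform of $H_0$. In the irrational case $H_0=C_\mu s^\mu$. Then $sw\sim\gamma Bw^\gamma$ and $1/H''\sim\gamma(\gamma-1)Bw^{\gamma-2}$, which gives (\ref{irr}). In the rational case the roots on this line are $\mu+2\pi il/\ln r$ with $l\in\mathbb Z$. Hence $H_0(s/r)=r^{-\mu}H_0(s)$, and the Legendre transform is multiplied by $r^{-\mu}$ when $w$ is multiplied by $r^{1-\mu}$. This proves Theorem 1.

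\medskip
\noindent{\it The complex amplitudes.} By (\ref{types}), it suffices to prove nonvanishing of the amplitudes in type I. Along the curve $(p^\tau,q^\tau)$, a root $\omega$ becomes $\omega/\tau$. In the variable $x=\tau^{-1}\ln s$, its amplitude is still given by (\ref{amp}), with only $k$ and $Z$ depending on $\tau$. By (\ref{stab}), $\ln Z$ is holomorphic in $\tau$ near one and is $O(1+x)$ uniformly. Each amplitude is therefore real analytic along the whole curve. We show that it is nonzero near the end of the curve, where $c=p+q-1\to0$.

Put $u=cs$, $Y=Z-1$ and $\lambda_2=1-p^2-q^2$. The last quantity has a positive limit, so we may assume $c\le\lambda_2$. We claim that
\begin{equation}
u\le Y\le\bar Y:=u+cu^2/\lambda_2 . \label{sand}
\end{equation}
The lower bound is $K'\ge1$. By (\ref{mom}), the variance of $W$ is $c^2/(\lambda_2+2c)$. Thus $Y=u+cu^2/(\lambda_2+2c)+O(u^3)$, and $Y<\bar Y$ for small $u$. Equation (\ref{delay}) reads $cY'=(1+Y)LY$, whereas
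\[
(1+\bar Y)L\bar Y=cu(1-u)(1+u+cu^2/\lambda_2)\le cu<c\bar Y'.
\]
A first contact is therefore impossible, and (\ref{sand}) follows.

Take the Mellin transform $\int_0^\infty(\cdot)\,s^{-\omega-1}ds$ of $Lk=\ln Z$, continuing the parts over $(0,1)$ and $(1,\infty)$ separately. The parts over $(0,1)$ have poles only at integers. The transform of $\ln(1+cs)$ is $\pi c^\omega/(\omega\sin\pi\omega)$. For a root with $0<\re\omega<2$, this gives
\[
D'(\omega)\,C_\omega=c^\omega\Big[\frac{\pi}{\omega\sin\pi\omega}+\int_0^\infty\ln\Big(\frac{1+Y}{1+u}\Big)\frac{du}{u^{\omega+1}}\Big].
\]
Follow a root with positive real part to the end of the curve. Its real part tends to a number in $(0,1]$. By (\ref{sand}), the logarithm lies between $0$ and $\ln[1+cu^2/(\lambda_2(1+u))]$, so the integral tends to zero by dominated convergence. Hence
\begin{equation}
C_\omega\sim\frac{\pi\,c^\omega}{\omega\,D'(\omega)\sin\pi\omega}\qquad(c\to0). \label{small}
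\end{equation}
No amplitude vanishes identically, so each has isolated zeros on the curve. There are countably many roots, and the first assertion of Theorem 2 follows.

Consider now a nonexceptional point, in either type. If $B$ were constant in the rational case, Laplace's method applied to $\int e^{sw}\Phi\,dw$ would show that $K(s)/s^\mu$ converges. The periodic function $H_0(e^x)e^{-\mu x}$ would be constant, although its Fourier coefficients are nonzero.

In the irrational case, an error $O(w^{\gamma-\epsilon})$ would likewise give $K(s)=C_\mu s^\mu+O(s^{\mu-\epsilon'})$ for some $\epsilon'>0$. The Laplace transform of $k$ would then have no nonreal pole in $\re\omega>\mu-\epsilon'$. But Dirichlet's approximation theorem gives $y_n\to\infty$ with $D(\mu+iy_n)\to0$, so there are roots at distance $o(1)$ from $\mu+iy_n$. Each is a pole, a contradiction. This proves Theorem 2, apart from its last sentence.

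\medskip
\noindent{\it Finite times.} A particle avoids collisions up to time $t$ with probability $e^{-t}$, so $\Prob(V_t>v)\ge e^{-t}\Prob(V_0>v)$. Using (\ref{unif}) at one large $t$ shows that the condition in Theorem 3 is necessary.

Assume the condition, and let $M_t(s)=\E\exp(se^{-ct}V_t)$ and $K_t=\ln M_t$. Then $K_0=O(s^\mu)$ at infinity and $K_0\sim s^j/j\sim K$ as $s\downarrow0$. For some $\Lambda\ge1$, therefore, $K_0(s)\le\Lambda K(s)\le K(\Lambda s)$ for all $s\ge0$.

The law of $V_t$ is the increasing limit of the Picard iterates, started from zero, of the kinetic equation in Duhamel form. The generating function of each iterate is bounded by the exact solution $M(\Lambda se^{ct})$. Hence $M_t(s)\le M(\Lambda s)$. Together with convergence in law, this gives $K_t\to K$ locally uniformly in $s>0$.

To reach large $s$, we use comparison functions, as is done for stationary equations in \cite{ad}. With $\mathcal D=\partial_t+cs\partial_s+1$, we have $\mathcal DM_t=M_t(ps)M_t(qs)$. For $\Theta=\vartheta(t)M(\zeta)$ with $\zeta=\lambda(t)s$, Eq.~(\ref{M}) gives
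\[
\mathcal D\Theta-\Theta(ps)\Theta(qs)=\big[\dot\vartheta+\vartheta(1-\vartheta)\big]M(\zeta)+\vartheta\big[c(1-\vartheta)+\dot\lambda/\lambda\big]\zeta M'(\zeta).
\]
Fix $0<\epsilon<1/4$. Choose $s_0$ with $\epsilon K(qs_0)>2+1/c$, and then $T$ with $|K_t-K|\le1$ on $[qs_0,s_0]$ for $t\ge T$. The expression above is positive for $\Theta_+$ and negative for $\Theta_-$, defined by
\begin{align*}
\Theta_+:&\quad \lambda=1+\epsilon+\Lambda e^{-c(t-T)/2},\qquad \vartheta=1/2,\\
\Theta_-:&\quad \lambda=(1-\epsilon)(1-e^{T-t}),\qquad \vartheta=1+1/(c\lambda).
\end{align*}
Convexity of $K$ and the choice of $s_0$ give $M_t<\Theta_+$ on the layer $qs_0\le s\le s_0$, $t\ge T$, and also at $t=T$, $s\ge s_0$. For $\Theta_-$, on the layer $qs_0\le\zeta\le s_0$, $t>T$, convexity of $K_t$ gives
\[
K_t(\zeta/\lambda)\ge\frac{K(\zeta)-1}{\lambda}>K(\zeta)+\frac1{c\lambda}\ge\ln\Theta_- .
\]
No initial condition is needed for $\Theta_-$, since its layer recedes to $s=\infty$ as $t\downarrow T$.

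Both inequalities extend to all $s$ beyond their layers. Otherwise, restrict to $s\le s_1$ for a large $s_1$ and take a contact at the earliest time. The weak inequality holds there at $ps$ and $qs$. The gap between the two functions thus has a positive derivative along the characteristic $\dot s=cs$. This is impossible, because the gap was positive just before.

Consequently $K((1-2\epsilon)s)\le K_t(s)\le K((1+2\epsilon)s)$ for all large $s$ and $t$. Since $K'=O(s^{\mu-1})$,
\begin{equation}
K_t(s)=K(s)+o(s^\mu)\qquad\text{as }\min(s,t)\to\infty . \label{Kt}
\end{equation}

Chernoff's bound now gives $\ln\Prob(V_t>we^{ct})\le-I(w)+o(w^\gamma)$. For the lower bound, fix a small $\delta>0$ and tilt the law of $e^{-ct}V_t$ by $s$, where $K'(s)=(1+\delta)w$. Apply Chernoff's bound to the tilted law with parameters $\pm\eta s$. By (\ref{var}) and (\ref{Kt}), its mass outside $(w,(1+2\delta)w)$ is at most
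\[
2\exp\big[C\eta^2s^\mu-\eta\delta sw+o(s^\mu)\big].
\]
This tends to zero for a small fixed $\eta$, because $sw\asymp s^\mu$. Undoing the tilt,
\[
\ln\Prob(V_t>we^{ct})\ge K_t(s)-(1+2\delta)sw-\ln2\ge-I(w)-[C\delta+o(1)]\,w^\gamma .
\]
Since $\delta$ is arbitrary and $-\ln\Phi\sim I\asymp w^\gamma$, Theorem 3 follows.

\medskip
Four special cases complete the proofs and illustrate the results.

\medskip
\noindent{\it 1. Equal mixing ($p=q$):} Here $e^{\mu a}=2$ and all roots have real part $\mu$. We must show that some nonreal amplitude is nonzero, and by (\ref{types}) we may work in type I. Suppose they all vanish. Then $z\to A=c\mu C_\mu$ as $x\to\infty$. By (\ref{stab}) and Vitali's theorem, the convergence is uniform in a strip $|\im x|\le\theta_0$.

Read the delay equation backward:
\begin{equation}
Z(x)=\tfrac12\big[Z+1+cZ'/Z\big](x+a). \label{back}
\end{equation}
Consider functions $Ae^{\mu x}+y(x)$, with $y$ holomorphic and $|y|\le2+c\mu$ in the half-plane $\re x>x_1$. By Cauchy's estimate, their logarithmic derivative at $x+a$ is $\mu+O(e^{-\mu x_1})$, with Lipschitz constant $O(e^{-\mu x_1})$ in $y$. For large $x_1$, the right side of (\ref{back}) is thus a contraction of this set. Let $Z_*=e^{\mu x}z_*$ be its fixed point. Subtracting the two equations,
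\[
(z-z_*)(x)=(z-z_*)(x+a)+\tfrac c2\,e^{-\mu x}\,[\ln(z/z_*)]'(x+a).
\]
Fix a large real $x$. Let $d_n$ be the maximum of $|z-z_*|$ on the disk with center $x+na$ and radius $\theta_0(1-2^{-1-n/2})$. Cauchy's estimate gives $d_n\le(1+C2^{-n/2})\,d_{n+1}$. Since $d_n\to0$, we get $d_0=0$. By analytic continuation, $Z=Z_*$ in the whole half-plane.

It follows that $sM'(s)/M(s)=\mu C_\mu s^\mu+O(1)$ for large $|s|$ and every value of $\arg s$. The left side is single valued, so $\mu$ is an integer, necessarily at least two. Then $\ln|M|=C_\mu\re s^\mu+O(\ln|s|)$ is unbounded above in $\re s<0$. But $|M|\le1$ there, because $W\ge0$. This contradiction completes Theorem 2.

\medskip
\noindent{\it 2. The edge ($p=1$):} Equation (\ref{M}) becomes
\begin{equation}
csK'(s)=M(qs)-1 . \label{tower}
\end{equation}
For $\lambda>1$, convexity of $K$ gives $M(\lambda s)/M(s)\ge M((\lambda-1)s)\to\infty$. Hence $K'(\lambda s)/K'(s)\to\infty$. It follows that $s(w)$ is slowly varying and that $K(s)=o(sK'(s))$. Differentiating (\ref{tower}),
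\[
K''(s)\le[q+o(1)]\,K'(qs)K'(s)=o(K'(s)^2).
\]
By Chebyshev's inequality, $W/K'(s)\to1$ in probability under $\Prob_s$.

Chernoff's bound and a tilt by $s((1+\delta)w)$ now give, for fixed $\delta>0$,
\[
\Prob(W>w-1)\le e^{-[1-o(1)]ws(w)},\qquad \Prob\big(w\le W\le(1+2\delta)w\big)\ge e^{-[1+2\delta+o(1)]ws(w)} .
\]
By (\ref{mono}), $\Phi(w)$ is at most a constant times the first probability, and at least a constant times the second divided by $w$. Thus $-\ln\Phi(w)\sim ws(w)$.

It remains to estimate $s(w)$. Convexity gives $K(s)/s\le K'(s)\le K(s+1)$. Also, $K$ grows at least linearly, and then by (\ref{tower}) at least exponentially. For large $s$, Eq.~(\ref{tower}) therefore implies
\[
4K(s/q)\le e^{4K(s)},\qquad \tfrac14K(s/q+1)\ge e^{K(s)/4}.
\]
After $n$ iterations, both $s\mapsto s/q$ and $s\mapsto s/q+1$ produce values of order $q^{-n}$. Hence $\ln^*K(s)=\ln s/\ln(1/q)+O(1)$, and the same holds for $K'$. Inverting gives $s(w)\asymp q^{-\ln^*w}$, which proves Theorem 4. The exponent $\gamma=1$ predicted on the edge in \cite{bblr} is thus correct, but the tail is thinner than every exponential.

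\medskip
\noindent{\it 3. Kac model ($p^2+q^2=1$, type I):} Here $\mu=\gamma=2$, and a Gaussian tail was predicted in \cite{bblr}. For irrational $\ln p/\ln q$, Eq.~(\ref{irr}) gives a prefactor proportional to $w^2$ and $I(w)\sim w^2/(4C_2)$. At $p=q=2^{-1/2}$, however, $w^{-2}\ln\Phi(w)$ has no limit. It approaches a nonconstant function that repeats whenever $w$ is multiplied by $\sqrt2$, so no single temperature describes the tail.

\medskip
\noindent{\it 4. Nearly conserved momentum ($p+q\downarrow1$, type I):} Equation (\ref{small}) gives the amplitudes in closed form to leading order. The factor $1/\sin\pi\omega$ suppresses a complex root by about $e^{-\pi|\im\omega|}$. For $p=q\downarrow1/2$, the first harmonic carries the factor $e^{-2\pi^2/\ln2}<10^{-12}$. The oscillations are then far too weak to be seen in a particle simulation, although they eventually change $\Phi$ by more than any power of $w$.

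\medskip
To summarize, the real root of $p^\omega+q^\omega=1$ fixes only the order of magnitude of $\ln\Phi$. The density itself is given by (\ref{main}), and for generic parameters every root in the right half-plane enters it. On the logarithmic scale, this tail is produced by every initial state that is not heavier, including those of compact support, with no restriction on how large the velocity is compared with the time. We have not determined whether the countable exceptional sets in Theorem 2 are empty, and on the edge $p=1$ we have obtained only logarithmic asymptotics.

\begin{thebibliography}{99}
\bibitem{bblr} D.~ben-Avraham, E.~Ben-Naim, K.~Lindenberg, and A.~Rosas, Phys. Rev. E {\bf 68}, 050103(R) (2003).
\bibitem{pt} L.~Pareschi and G.~Toscani, J. Stat. Phys. {\bf 124}, 747 (2006).
\bibitem{bcg} A.~V.~Bobylev, C.~Cercignani, and I.~M.~Gamba, Commun. Math. Phys. {\bf 291}, 599 (2009).
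\bibitem{bl} F.~Bassetti and L.~Ladelli, Ann. Appl. Probab. {\bf 22}, 1928 (2012).
\bibitem{bbm} K.~Bogus, D.~Buraczewski, and A.~Marynych, Stoch. Proc. Appl. {\bf 130}, 677 (2020).
\bibitem{bkm} D.~Buraczewski, K.~Kolesko, and M.~Meiners, Electron. J. Probab. {\bf 26}, paper 2 (2021).
\bibitem{gui} Y.~Guivarc'h, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 26}, 261 (1990).
\bibitem{liu00} Q.~Liu, Stoch. Proc. Appl. {\bf 86}, 263 (2000).
\bibitem{liu96} Q.~Liu, The growth of an entire characteristic function and the tail probabilities of the limit of a tree martingale, in {\it Trees}, Progress in Probability Vol.~40 (Birkh\"auser, Basel, 1996), p.~51.
\bibitem{har} T.~E.~Harris, Ann. Math. Statist. {\bf 19}, 474 (1948).
\bibitem{bb} J.~D.~Biggins and N.~H.~Bingham, Adv. Appl. Probab. {\bf 25}, 757 (1993).
\bibitem{fw} K.~Fleischmann and V.~Wachtel, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 45}, 201 (2009).
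\bibitem{glrs} H.~Gu\'erin, L.~Laulin, K.~Raschel, and T.~Simon, arXiv:2409.06836.
\bibitem{ad} G.~Alsmeyer and P.~Dyszewski, Stoch. Proc. Appl. {\bf 127}, 3014 (2017).
\bibitem{frv} P.~Flajolet, M.~Roux, and B.~Vall\'ee, Digital trees and memoryless sources: from arithmetics to analysis, in {\it Proceedings of AofA'10} (DMTCS, 2010).
\bibitem{lvf} M.~L.~Lapidus and M.~van Frankenhuijsen, {\it Fractal Geometry, Complex Dimensions and Zeta Functions} (Springer, New York, 2006).
\bibitem{stone} C.~Stone, Ann. Math. Statist. {\bf 36}, 546 (1965).
\end{thebibliography}
\end{document}
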